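# The Marcus–de Oliveira conjecture holds when one matrix is Hermitian or unitary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marcus and de Oliveira conjectured that, for normal matrices $A,B$ with eigenvalues $a_j,b_j$, the number $\det(A-B)$ lies in the convex hull of the products $\prod_j(a_j-b_{\sigma(j)})$. We prove this in every dimension when one spectrum lies on a line or a circle, with no condition on the other. For two arbitrary normal matrices we prove the angular bounds predicted by the conjecture, unless $0$ lies on the boundary of the hull. Both proofs use $2\times2$ determinants that resemble the marginals of Kenyon's multideterminantal measures, with complex weights.

## 1. Introduction

Let $A,B$ be normal $n\times n$ complex matrices with eigenvalues $a_1,\dots,a_n$ and $b_1,\dots,b_n$. Put
$$z_\sigma=\prod_{j=1}^n(a_j-b_{\sigma(j)}),\qquad \mathcal Z=\operatorname{conv}\{z_\sigma:\sigma\in \mathfrak S_n\}\subset\mathbb C .$$

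**Conjecture** (Marcus [9], de Oliveira [10]). $\det(A-B)\in\mathcal Z$.

The usual statement, for $A+B$, is obtained by replacing $B$ with $-B$. The main cases known previously are:

- $A$ and $B$ both Hermitian (Fiedler [7]);
- $n\le 3$ (Bebiano, Merikoski and da Providência [2]);
- $A-B$ singular (Drury and Cload [6]);
- essentially Hermitian pairs, where each spectrum lies on a line (Bebiano, Kovačec and da Providência [1]; Drury [4]);
- $A$ and $B$ both scalar multiples of unitary matrices (Drury [5]);
- $A$ Hermitian and $B$ with at most three non-real eigenvalues (Shitov [11], 2025).

For general normal pairs, the bound $|\det(A-B)|\le\max_\sigma|z_\sigma|$ is known [3].

### New results

**Theorem 1.** *Let $A,B$ be normal. If the eigenvalues of one of them lie on a line or a circle, then $\det(A-B)\in\mathcal Z$.*

Thus the conjecture holds for **every** normal $B$ when $A$ is Hermitian, is unitary, or has at most three distinct eigenvalues. This removes the restriction on $B$ in Shitov's theorem. It contains every case listed above except the singular one, which we use and reprove in Lemma 4.

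The next two results do not require either spectrum to lie on a curve.

**Theorem 2.** *Let $A,B$ be normal with $\operatorname{Im}a_j>0>\operatorname{Im}b_k$ for all $j,k$. Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $A-B$. With all arguments taken in $(0,\pi)$,*
$$\min_\sigma\sum_j\arg(a_j-b_{\sigma(j)})\ \le\ \sum_j\arg\lambda_j\ \le\ \max_\sigma\sum_j\arg(a_j-b_{\sigma(j)}).$$

**Corollary 3.** *Let $A,B$ be arbitrary normal matrices. If $0$ is not a boundary point of $\mathcal Z$, then $t\det(A-B)\in\mathcal Z$ for some $t>0$.*

Both theorems are sharp, because every $\sigma$ is realized by a commuting pair. We do not prove the full conjecture for pairs in which neither spectrum lies on a line or a circle.

### Method

Kenyon [8] builds measures from matrices that sum to the identity. The weights are determinants of mixed columns, and multilinearity makes each marginal a determinant of small submatrices. His *pure* measures come from the oblique projections defined by complementary subspaces.

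The link with the conjecture is direct. If $A=\operatorname{diag}(a)$ and $B=U\operatorname{diag}(b)U^*$, then $(A-B)U$ has entries $(a_j-b_k)u_{jk}$. Hence
$$\det(A-B)=\sum_\sigma\frac{\operatorname{sgn}(\sigma)\prod_j u_{j\sigma(j)}}{\det U}\;z_\sigma .$$
The coefficients are Kenyon's determinantal permutation weights. They sum to $1$, but in general they are not nonnegative.

We work with the oblique projection defined by the graphs of $A$ and $B$ in $\mathbb C^{2n}$, which resembles his pure two-colour kernel. A $2\times2$ compression of it gives the exact change in $\det(A-B)$ when $B$ is rotated in one direction. At an extremal pair we find a basis of directions in which the rotation preserves extremality. For generic data, this forces $A$ and $B$ to commute. The strategy of showing that an extremal pair commutes goes back to Fiedler [7].

Throughout, $\operatorname{Re}X=(X+X^*)/2$ and $\operatorname{Im}X=(X-X^*)/2i$. A scalar in a matrix formula denotes that multiple of the identity.

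## 2. Preliminaries

**Möbius invariance.** Let $\varphi(z)=(m_{11}z+m_{12})/(m_{21}z+m_{22})$ have determinant $1$ and no pole at an eigenvalue. Then $\varphi(A)$ and $\varphi(B)$ are normal, and
$$\varphi(A)-\varphi(B)=(m_{21}A+m_{22})^{-1}(A-B)(m_{21}B+m_{22})^{-1}.$$
So applying $\varphi$ multiplies $\det(A-B)$ and all the $z_\sigma$ by the same nonzero number.

Following an idea of Wielandt [12], lift $z\in\mathbb C$ to $\hat z=(z,|z|^2)\in\mathbb R^3$.

**Lemma 4.** *If $\operatorname{conv}\{\hat a_j\}$ meets $\operatorname{conv}\{\hat b_k\}$, then $0\in\mathcal Z$. In particular, this holds if $\det(A-B)=0$.*

*Proof.* If $Av=Bv$ for a unit vector $v$, then $(v^*Av,\|Av\|^2)$ lies in both hulls. So it suffices to prove the first assertion. We may assume that no $a_j$ equals a $b_k$, since otherwise some $z_\sigma$ is zero.

Apply Carathéodory's theorem to the vectors $(\hat a_j,1)$ and $-(\hat b_k,1)$ in $\mathbb R^4$. After renumbering, we get
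$$\sum_{j\le l}s_j\hat a_j=\sum_{k\le m}t_k\hat b_k,\qquad l+m\le5,$$
with positive weights and $\sum s_j=\sum t_k=1$. By symmetry assume $l\le m$, so $l\le2$.

The function $(a_1-z)\overline{(a_l-z)}$ is affine in $\hat z$ and vanishes at $a_1$ and $a_l$. Therefore
$$\sum_k t_k(a_1-b_k)\overline{(a_l-b_k)}=0.$$
This forces $l=2$ and $a_1\ne a_2$, so $m\in\{2,3\}$. It also says that the vectors with entries $x_k=\sqrt{t_k}(a_1-b_k)$ and $y_k=\sqrt{t_k}(a_2-b_k)$ are orthogonal.

Take an $m\times m$ unitary matrix whose first two rows are $y/\|y\|$ and $x/\|x\|$. Birkhoff's theorem gives a random $\sigma\in \mathfrak S_m$ with
$$\mathbb P(\sigma(1)=k)=|y_k|^2/\|y\|^2,\qquad \mathbb P(\sigma(2)=k)=|x_k|^2/\|x\|^2 .$$
Orthogonality gives $\mathbb E[x_{\sigma(1)}/y_{\sigma(1)}]=\mathbb E[y_{\sigma(2)}/x_{\sigma(2)}]=0$.

Let $w=\mathbb E\prod_{j\le m}(a_j-b_{\sigma(j)})$. If $m=2$, then
$$w=\mathbb E[x_{\sigma(1)}/y_{\sigma(1)}]\prod_{k\le m}(a_2-b_k)=0.$$
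If $m=3$, regard $w$ as an affine function of $a_3$. It vanishes at $a_3=a_2$ by the same computation, and at $a_3=a_1$ by the symmetric one. So again $w=0$. Extending $\sigma$ by the identity gives $\mathbb E z_\sigma=0$. ∎

**Lemma 5.** *Let $\Omega\subset\mathbb R^d$ be open and let $F:\Omega\times U(n)\to\mathbb R$ be smooth. For almost every $x$, the gradient $\nabla_xF(x,U)$ is the same for all maximizers $U$ of $F(x,\cdot)$.*

*Proof.* The function $f(x)=\max_UF(x,U)$ is locally Lipschitz. By Rademacher's theorem it is differentiable almost everywhere. If $U$ is a maximizer at such a point $x$, then the nonnegative function $f-F(\cdot,U)$ vanishes at $x$. Hence $\nabla_xF(x,U)=\nabla f(x)$. ∎

## 3. The determinantal kernel of a pair of matrices

Identify $\mathbb C^{2n}$ with $\mathbb C^2\otimes\mathbb C^n$, and write operators on it as $2\times2$ block matrices. For such an operator $X$ and a unit vector $u\in\mathbb C^n$, let $X_u$ be the $2\times2$ matrix with entries $u^*X_{jk}u$.

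### Triples

Write
$$\mathbf X=\langle X_0,X_1,X_2\rangle=\begin{pmatrix}X_1&-X_0\\X_2&-X_1\end{pmatrix}.$$
Call $\mathbf X$ a *Hermitian triple* if each $X_\alpha$ is Hermitian. In that case $\mathbf X_u$ is real and traceless. Multiplication gives
$$\mathbf X\mathbf Y=\begin{pmatrix}X_1Y_1-X_0Y_2&X_0Y_1-X_1Y_0\\X_2Y_1-X_1Y_2&X_1Y_1-X_2Y_0\end{pmatrix}.\tag{1}$$
Consequently,
$$\mathbf X\mathbf Y\text{ is scalar}\quad\Longrightarrow\quad X_\alpha Y_\beta=X_\beta Y_\alpha\ \text{ for all }\alpha,\beta\in\{0,1,2\}.\tag{2}$$

### The kernel

Suppose $A-B$ is invertible, and put $R=(A-B)^{-1}$ and $C=AR-RA$. Let $\mathcal G(A)=\{(x,Ax):x\in\mathbb C^n\}$ be the graph of $A$. The projection onto $\mathcal G(B)$ along $\mathcal G(A)$ is
$$K=K(A,B)=\begin{pmatrix}I\\B\end{pmatrix}R\begin{pmatrix}A&-I\end{pmatrix}=\begin{pmatrix}RA&-R\\BRA&-BR\end{pmatrix}.$$
Put $K'=K(A^*,B^*)$, and set
$$S_0=R,\qquad S_1=\tfrac12(AR+RA-I),\qquad S_2=ARA-A=BRA .$$
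Using $BR=AR-I$, we obtain
$$K=\langle S_0,S_1,S_2\rangle+I_2\otimes\frac{I-C}2,\qquad K'=\langle S_0^*,S_1^*,S_2^*\rangle+I_2\otimes\frac{I+C^*}2.\tag{3}$$

The pair $(I-K,K)$ defines a pure two-colour measure in the sense of [8], except that the weights are complex. The determinant $\det(I_2-K_u+\zeta K_u)$ is the generating function for its colour count on the two sites $\mathbb C^2\otimes u$.

**Lemma 6.** *Let $u$ be a unit vector and let $|\zeta|=1$. Put $V_\zeta=I+(\zeta-1)uu^*$ and $B_\zeta=V_\zeta BV_\zeta^*$. Then*
$$\rho_u(\zeta):=\frac{\det(A-B_\zeta)}{\det(A-B)}=\zeta^{-1}\det(I_2-K_u+\zeta K_u)=1+p(\zeta-1)+q(\bar\zeta-1),\tag{4}$$
*where $p=\det K_u$ and $q=\det(I_2-K_u)=p+u^*Cu$.*

*Proof.* The matrix $V_\zeta$ is unitary with determinant $\zeta$, and
$$(A-B_\zeta)V_\zeta=A-B+(\zeta-1)\begin{pmatrix}Au&-u\end{pmatrix}\begin{pmatrix}u^*\\u^*B\end{pmatrix}.$$
The identity $\det(I+XY)=\det(I+YX)$ gives the first formula. The second follows by expanding in $\zeta$ and using $\rho_u(1)=1$. Finally, $q-p=1-\operatorname{tr}K_u=u^*Cu$ by (3). ∎

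The derivative of $\rho_u(e^{i\theta})$ at $\theta=0$ is $-iu^*Cu$. So, for $\gamma\in\mathbb C$,
$$\frac{d}{d\theta}\Big|_{\theta=0}\operatorname{Re}\big(\gamma\rho_u(e^{i\theta})\big)=0\ \text{ for all }u\quad\Longrightarrow\quad\gamma C\text{ is Hermitian}.\tag{5}$$

### How normality enters

For non-real $b$, put
$$\omega(b)=(\omega_0(b),\omega_1(b),\omega_2(b))=\frac{(1,\ \operatorname{Re}b,\ |b|^2)}{\operatorname{Im}b}.$$
If $B$ is normal with no real eigenvalue, then $\mathbf N_B=\langle\omega_0(B),\omega_1(B),\omega_2(B)\rangle$ is a Hermitian triple. Formula (3) for the commuting pair $(B^*,B)$ shows that
$$Q_B:=K(B^*,B)=\tfrac12(I+i\mathbf N_B).\tag{6}$$
This is the projection onto $\mathcal G(B)$ along $\mathcal G(B^*)$. It follows that $\mathbf N_B^2=-I$ and $Q_B\mathbf N_B=-iQ_B$.

## 4. Proof of Theorem 1

By symmetry, Möbius invariance and a unitary change of basis, we may assume that $A=\operatorname{diag}(a)$ with $a\in\mathbb R^n$. By continuity we may assume that no $b_k$ is real. Fix $b$, and for $c\in\mathbb C$ put
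$$F(a,c;U)=\operatorname{Re}\big(c\det(\operatorname{diag}(a)-U\operatorname{diag}(b)U^*)\big).$$
Since $\mathcal Z$ is an intersection of closed half-planes, it suffices to prove
$$\max_UF(a,c;U)\le\max_\sigma\operatorname{Re}(cz_\sigma).\tag{7}$$

Both sides are continuous in $(a,c)$. We may therefore assume that $c\neq0$, that the $a_j$ are distinct, and that the conclusion of Lemma 5 holds at $(a,c)$.

Call $B=U\operatorname{diag}(b)U^*$ a *maximizer* if $U$ attains the maximum in (7), and fix one. If $\det(A-B)=0$, then (7) follows from Lemma 4. Otherwise write
$$\gamma=c\det(A-B)=g+ih\ne0,\qquad g,h\in\mathbb R .$$
We show that $A$ and $B$ commute. Then $\det(A-B)$ is one of the $z_\sigma$, which proves (7).

**Step 1. Quadratic relations.** By (5), $\gamma C$ is Hermitian. By (3),
$$\mathbf L:=\gamma K+\bar\gamma K'-g$$
is therefore a Hermitian triple, with $L_\alpha=\gamma S_\alpha+\bar\gamma S_\alpha^*$.

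Since $A=A^*$, the projections $K$ and $K'$ have the same null space. Thus $KK'=K$ and $K'K=K'$. This gives $(\mathbf L+g)^2=2g(\mathbf L+g)$, that is,
$$\mathbf L^2=g^2.\tag{8}$$

Write $\mathbf N=\mathbf N_B$, $Q=Q_B$ and $Q'=I-Q$. The projections $Q$ and $K$ have range $\mathcal G(B)$, while $Q'$ and $K'$ have range $\mathcal G(B^*)$. Hence
$$Q(\mathbf L+g)=\gamma K,\qquad Q'(\mathbf L+g)=\bar\gamma K'.\tag{9}$$
Multiplying on the right by $Q$ and $Q'$ respectively gives $Q\mathbf LQ=ihQ$ and $Q'\mathbf LQ'=-ihQ'$. Since $\mathbf N=-i(Q-Q')$,
$$\mathbf L\mathbf N+\mathbf N\mathbf L=-2i\,(Q\mathbf LQ-Q'\mathbf LQ')=2h.\tag{10}$$

**Step 2. All maximizers have the same $\gamma$ and the same $\mathbf L$.** The gradient of $F$ in $c$ determines $\det(A-B)$, and hence $\gamma$. In particular, Step 1 applies to every maximizer. Next,
$$AL_0-L_0A=\gamma C-\bar\gamma C^*=0 .$$
The $a_j$ are distinct, so $L_0$ is diagonal. Its entries are $2\operatorname{Re}(\gamma R_{jj})=2\,\partial F/\partial a_j$, which are the same for all maximizers. Finally, $L_1=AL_0-g$ and $L_2=A^2L_0-2gA$.

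**Step 3. Circles of maximizers.** Put $\mathbf T=\mathbf L+\mathbf N$. By (8), (10) and $\mathbf N^2=-I$,
$$\mathbf T^2=g^2+2h-1 .$$
By (2), the Hermitian matrices $T_0,T_1,T_2$ commute. Let $u$ be any common unit eigenvector. Then
$$\mathbf T(\xi\otimes u)=\tau\xi\otimes u\qquad(\xi\in\mathbb C^2),$$
where $\tau=\mathbf T_u$ is real and traceless. Since $\tau^2=g^2+2h-1$, we have $\det\tau=1-g^2-2h$.

By (9) and $Q\mathbf N=-iQ$,
$$\gamma K=Q(\mathbf T+g+i),\qquad\text{so}\qquad \gamma K_u=\tfrac12(I_2+i\mathbf N_u)(\tau+g+i).\tag{11}$$
We have $\det(\tau+g+i)=(g+i)^2+\det\tau=2i\gamma$. Taking determinants in (11) and dividing by $\gamma$ gives
$$\gamma p=\tfrac i2\,(1-\det\mathbf N_u)\in i\mathbb R .$$
Taking traces in (11) gives
$$\gamma-\gamma u^*Cu=g+i+\tfrac i2\operatorname{tr}(\mathbf N_u\tau).$$
The number $\gamma u^*Cu$ is real, so comparing real parts shows that it is zero. Thus $q=p$, and (4) becomes
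$$c\det(A-B_\zeta)=\gamma+\gamma p\,(\zeta+\bar\zeta-2).$$
The real part is $g$ for every $\zeta$. So every $B_\zeta$ is a maximizer.

**Step 4. The vector $u$ is an eigenvector of $B$.** Let $P=I_2\otimes uu^*$ and $P^\perp=I-P$. By Steps 2 and 3, equation (10) holds with the same $\mathbf L$ and $h$ when $\mathbf N$ is replaced by
$$\mathbf N_{B_\zeta}=(P^\perp+\zeta P)\,\mathbf N\,(P^\perp+\bar\zeta P).$$
The functions $1,\zeta,\bar\zeta$ are linearly independent on the unit circle. The coefficient of $\bar\zeta$ gives
$$\mathbf LP^\perp\mathbf NP+P^\perp\mathbf NP\,\mathbf L=0.$$
Multiply on the right by $P^\perp$. Since $\mathbf T$ commutes with $P$, we have $P\mathbf LP^\perp=-P\mathbf NP^\perp$. Therefore
$$(P^\perp\mathbf NP)(P\mathbf NP^\perp)=0 .$$

Put $w_\alpha=(I-uu^*)N_\alpha u$. The two factors are the triples with entries $w_\alpha u^*$ and $uw_\alpha^*$. By (1),
$$w_\alpha w_\beta^*=w_\beta w_\alpha^*,\qquad w_1w_1^*=w_0w_2^* .$$
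The first relation says that $w_\alpha=k_\alpha w$ for one vector $w$ and some $k\in\mathbb R^3$. By the second, we may take $k_1^2=k_0k_2$.

Let $f$ be an eigenvector of $B$ with eigenvalue $z$ and $f^*u\neq0$. Then
$$k_\alpha f^*w=f^*w_\alpha=\big(\omega_\alpha(z)-u^*N_\alpha u\big)f^*u .$$
So if $z,z'$ are two such eigenvalues, then $d=\omega(z)-\omega(z')$ is a multiple of $k$. Hence $d_1^2-d_0d_2=0$. On the other hand, direct calculation gives
$$d_1^2-d_0d_2=\frac{|z-z'|^2}{\operatorname{Im}z\,\operatorname{Im}z'} .$$
Thus $z=z'$, and $u$ lies in a single eigenspace of $B$.

**Step 5. Conclusion.** Apply Step 4 to an orthonormal basis of common eigenvectors of the $T_\alpha$. It shows that $B$ commutes with every $T_\alpha$. It also commutes with every $N_\alpha$. By (6) and (11), $B$ commutes with every block of $K$, and in particular with $R$. Hence $B$ commutes with $A=B+R^{-1}$. ∎

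## 5. Proof of Theorem 2

Since $\operatorname{Im}(A-B)$ is positive definite, the $\lambda_j$ lie in the upper half-plane. The function
$$\Theta(A,B)=\sum_j\arg\lambda_j=\operatorname{Im}\operatorname{tr}\log(A-B)$$
is a smooth branch of $\arg\det(A-B)$.

Take $A=\operatorname{diag}(a)$. Fix $b$ and a sign, and let $B$ maximize $\pm\Theta(A,\cdot)$ on the unitary orbit of $\operatorname{diag}(b)$. By continuity, it suffices to show that $A$ and $B$ commute for almost every $a$.

The gradient of $\Theta$ in $a_j\in\mathbb C$ determines the complex derivative $\partial\log\det(A-B)/\partial a_j=R_{jj}$. By Lemma 5 we may therefore assume that
$$\text{the diagonal of }(A-B)^{-1}\text{ is the same for all maximizers }B.\tag{12}$$

**Step 1. A commuting family.** By (5) with $\gamma=-i$, we have $C^*=-C$. So (3) gives
$$K-K'=2i\mathbf H,\qquad H_\alpha=\operatorname{Im}S_\alpha .$$
Both $S_0=(A-B)^{-1}$ and $S_2=(B^{-1}-A^{-1})^{-1}$ are inverses of matrices with positive definite imaginary part. Hence $H_0$ and $H_2$ are negative definite.

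Comparing ranges and null spaces gives
$$K(Q_B-Q_A)=Q_B,\qquad K'(Q_B-Q_A)=K'\big((I-Q_A)-(I-Q_B)\big)=Q_B-I.$$
So $(K-K')(Q_B-Q_A)=I$, and then $K=Q_B(K-K')$. With $\mathbf D=\mathbf N_A-\mathbf N_B$, these identities read
$$\mathbf H\mathbf D=I,\qquad K=i\mathbf H-\mathbf N_B\mathbf H.\tag{13}$$

By (2), $H_\alpha D_\beta=H_\beta D_\alpha$. The matrix $D_0=(\operatorname{Im}A)^{-1}-(\operatorname{Im}B)^{-1}$ is positive definite, so $H_0^{-1}H_\alpha=D_\alpha D_0^{-1}$. Therefore
$$H_1H_0^{-1}H_2=H_1D_2D_0^{-1}=H_2D_1D_0^{-1}=H_2H_0^{-1}H_1 .$$
Thus $H_0^{-1}H_1$ and $H_0^{-1}H_2$ commute. They are self-adjoint for the inner product defined by $-H_0$. So $\mathbb C^n$ has a basis of unit vectors $u$, each satisfying
$$H_1u=xH_0u,\qquad H_2u=rH_0u$$
for some real $x,r$. Fix such a $u$. It suffices to show that $u$ is an eigenvector of both $A$ and $B$.

**Step 2. Normalization.** Replacing $(A,B)$ by $(A-x,B-x)$ changes $(S_0,S_1,S_2)$ to
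$$(S_0,\ S_1-xS_0,\ S_2-2xS_1+x^2S_0).$$
So we may assume $x=0$. Then $r>0$, because $H_0$ and $H_2$ are negative definite. Dividing $A$ and $B$ by $\sqrt r$ makes $r=1$. These changes preserve the hypotheses, $\Theta$, property (12) and eigenvectors.

Now $H_1u=0$ and $H_2u=H_0u=:v$. Write $N_\alpha$ for the entries of $\mathbf N_B$. By (1), the off-diagonal blocks of the second identity in (13) give
$$\operatorname{Re}S_0=N_0H_1-N_1H_0,\qquad \operatorname{Re}S_2=N_1H_2-N_2H_1 .$$
So $(\operatorname{Re}S_0)u=-N_1v$ and $(\operatorname{Re}S_2)u=N_1v$. It follows that
$$S_1u=S_1^*u,\qquad S_2u=-S_0^*u,\qquad S_2^*u=-S_0u .$$
For $\mathbf S=\langle S_0,S_1,S_2\rangle$ and its adjoint $\mathbf S^*$ on $\mathbb C^{2n}$, this says
$$\mathbf S(\xi\otimes u)=\mathbf S^*(\xi\otimes u)\qquad(\xi\in\mathbb C^2).\tag{14}$$

**Step 3. Circles of maximizers.** By (14), the traceless matrix $\mathbf S_u$ is Hermitian. It is nonzero because $\operatorname{Im}(u^*S_0u)<0$. Let $\pm s$, with $s>0$, be its eigenvalues.

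The number $\chi=u^*Cu$ is purely imaginary, and $K_u=\mathbf S_u+(1-\chi)/2$. Hence
$$p=\tfrac14(1-\chi)^2-s^2,\qquad q=\tfrac14(1+\chi)^2-s^2=\bar p .$$
By (4), $\rho_u(\zeta)$ is real, and it never vanishes because $A-B_\zeta$ is invertible. By continuity, $\Theta(A,B_\zeta)$ is constant. So every $B_\zeta$ is a maximizer.

**Step 4. Varying $A$.** Let $M$ be any $2\times2$ matrix. For small real $\varepsilon$,
$$(e^{\varepsilon M}\otimes I)\,\mathcal G(A)=\mathcal G(A_\varepsilon),$$
where $A_\varepsilon$ is diagonal and smooth in $\varepsilon$. Put $K_\varepsilon=K(A_\varepsilon,B)$. A dot denotes the derivative at $\varepsilon=0$. Differentiating $K_\varepsilon K=K$ and $K_\varepsilon(e^{\varepsilon M}\otimes I)(I-K)=0$ gives
$$\dot K=-K(M\otimes I)(I-K).\tag{15}$$

The logarithmic derivative of $\det(A_\varepsilon-B_\zeta)$ is $\operatorname{tr}\big(\dot A(A-B_\zeta)^{-1}\big)$. Since $\dot A$ is diagonal, (12) and Step 3 show that this does not depend on $\zeta$. Applying (4) to $(A_\varepsilon,B)$ gives $\dot p=\dot q=0$. So the trace and the determinant of $(K_\varepsilon)_u$ both have derivative zero.

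Let $\eta_1,\eta_2$ be an orthonormal eigenbasis of $\mathbf S_u$. From now on, take blocks with respect to this basis of $\mathbb C^2$. Then $K_u=\operatorname{diag}(\kappa_1,\kappa_2)$ with $\kappa_1\ne\kappa_2$. The numbers $\delta_j=u^*\dot K_{jj}u$ satisfy
$$\delta_1+\delta_2=0,\qquad \kappa_2\delta_1+\kappa_1\delta_2=0,$$
so both vanish, for every choice of $M$.

Choose $M=\eta_2\eta_2^*$. Then (15) gives $\dot K_{11}=K_{12}K_{21}$. By (3), $K$ and $\mathbf S$ have the same off-diagonal blocks, so (14) gives $K_{12}^*u=K_{21}u$. Therefore
$$0=u^*K_{12}K_{21}u=\|K_{21}u\|^2 .$$
The choice $M=\eta_1\eta_1^*$ likewise gives $K_{12}u=0$.

**Step 5. Conclusion.** By Step 4, $K(\eta_j\otimes u)=\eta_j\otimes w_j$ with $w_j=K_{jj}u$. So
$$\eta_j\otimes w_j\in\mathcal G(B),\qquad \eta_j\otimes(u-w_j)\in\mathcal G(A).$$
A nonzero vector $\eta\otimes w$ lies in $\mathcal G(A)$ exactly when, for some $z$, $\eta$ is proportional to $(1,z)$ and $Aw=zw$. The same holds for $B$.

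The two spectra are disjoint, so $w_j=0$ or $w_j=u$. Thus each of $\eta_1\otimes u$ and $\eta_2\otimes u$ lies in one of the two graphs. They cannot lie in the same graph, because $\eta_1$ and $\eta_2$ are not proportional. Hence $u$ is an eigenvector of both $A$ and $B$. ∎

## 6. Proof of Corollary 3

If $0$ is an interior point of $\mathcal Z$, take $t$ small. So suppose $0\notin\mathcal Z$.

By Lemma 4, a plane in $\mathbb R^3$ strictly separates the $\hat a_j$ from the $\hat b_k$. Equivalently, a line or circle strictly separates the two spectra. By Möbius invariance we may assume $\operatorname{Im}a_j>0>\operatorname{Im}b_k$. Put $\theta_\sigma=\sum_j\arg(a_j-b_{\sigma(j)})$.

We claim that $|\theta_\sigma-\theta_{\sigma'}|<\pi$ when $\sigma$ and $\sigma'$ differ by a transposition. The difference has the form
$$\arg(a-b)+\arg(a'-b')-\arg(a-b')-\arg(a'-b),$$
with $a,a'$ in the upper half-plane and $b,b'$ in the lower one. This is continuous on a connected set of quadruples and vanishes when $a=a'$. So it suffices to show that it never equals $\pm\pi$.

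If it did, the cross-ratio $\frac{(a-b)(a'-b')}{(a-b')(a'-b)}$ would be negative. The points $a,b,a',b'$ would then lie in this cyclic order on a circle of the Riemann sphere. That circle would cross the extended real axis at least four times, which is impossible. This proves the claim.

Since $0\notin\mathcal Z$, all the $z_\sigma$ lie in an open half-plane bounded by a line through $0$. So all the $\theta_\sigma$ lie in $J+2\pi\mathbb Z$ for an open interval $J$ of length $\pi$. Transpositions generate $\mathfrak S_n$, so by the claim they all lie in a single translate of $J$. Hence $\max\theta_\sigma-\min\theta_\sigma<\pi$.

By Theorem 2, $\det(A-B)$ is nonzero and has an argument between these two extremes. The ray from $0$ through $\det(A-B)$ therefore meets the segment joining the two corresponding points $z_\sigma$, and this segment lies in $\mathcal Z$. ∎
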